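\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\one{\mathbf 1}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}

\title{Monostable integro-differential equations: a general criterion for acceleration, and the position of the front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a necessary and sufficient condition for the monostable equation $\partial_tu=J*u-u+f(u)$ to have travelling waves. It compares the right tail of $J$ with the solution of $\phi'=-f(\phi)$. The right tail is arbitrary, the kernel is even or has a finite first moment on the left, and $f$ need only be nondecreasing near $0$ up to a constant factor. Examples show that neither restriction can be dropped.

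When the condition fails, front like solutions accelerate, and a single formula gives their rate up to constant dilations of time and space.

For algebraic tails and $f(u)\sim ru^\beta$, accelerating level sets were known to lie between two multiples of a power $t^\gamma$. We prove that they are all asymptotic to $\kappa t^\gamma$, and we identify $\kappa$. For the Cauchy kernel and $f(u)=u^2(1-u)$, the position is $(1+o(1))\,t^2/(2\pi)$.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the speed of invasion in the equation
\begin{equation}\label{eq}
\partial_tu=J*u-u+f(u),\quad t>0,\ x\in\R.
\end{equation}
The unknown is the density of a population whose members jump according to the probability density $J$. The growth term is \emph{monostable}: it vanishes at $0$ and $1$ and is positive in between. Long jumps place a few individuals far ahead of the front, and the question is whether they multiply fast enough to make the invasion accelerate.

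\medskip

If $f'(0)>0$, the answer is known. Travelling waves exist exactly when the right tail of $J$ has an exponential moment \cite{CDM}, \cite{Yag}. For heavier tails the level sets move superlinearly, as shown by Garnier \cite{Gar}. Finer estimates can be found in \cite{BGHP}, \cite{FT}, \cite{Hu}.

If $f'(0)=0$, which models an Allee effect, the answer is known for particular families. Alfaro and Coville \cite{AC} considered $f(u)\sim ru^\beta$, $\beta>1$, and $J(x)\asymp x^{-\alpha}$ as $x\to+\infty$, $\alpha>2$. (The symbol $\asymp$ means that the ratio lies between two positive constants.) They proved that waves exist if and only if $\beta\ge1+\frac1{\alpha-2}$, following the work of Gui and Huan \cite{GH} on the fractional Laplacian. Below this threshold they bounded the position $x_\lambda(t)$ of the level $\lambda$ by a multiple of $t^\gamma$, where
$$
\gamma=\frac{\beta}{(\alpha-1)(\beta-1)},
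$$
and conjectured that this exponent is the right one. Bouin, Coville and Legendre \cite{BCL} proved $x_\lambda(t)\asymp t^\gamma$ for symmetric kernels, integrable or not, and Zhang and Zlato\v s \cite{ZZ} did so independently for the fractional Laplacian. Later Bouin, Coville and Zhang \cite{BCZ} treated $f(u)\sim ru|\ln u|^{-a}$. For $J(x)\asymp e^{-|x|^b}$ they found the threshold $b=\frac1{1+a}$, and they computed the rates for these kernels and for algebraic ones.

\medskip

We address two questions left by these works. The first, raised in \cite{AC}, is to decide between waves and acceleration for a general monostable $f$. We give a criterion which assumes no asymptotic form for $J$ or $f$, and whose finite time version gives the rate of acceleration. The second is whether $x_\lambda(t)/t^\gamma$ converges in the algebraic case. We show that it does, to a limit which depends neither on $\lambda$ nor on the initial datum. Exact constants of this kind were obtained by Du and Ni \cite{DN} for a different model, the KPP equation with free boundaries. We know of none for \eqref{eq} with $f(u)\sim ru^\beta$.

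\section{Assumptions and main results}

Throughout, $J$ is a probability density on $\R$, and $f$ is monostable, Lipschitz on $[0,1]$, and extended by $0$ outside $[0,1]$. For $y\ge0$ we put
$$
T(y):=\int_y^\infty J,\qquad T_-(y):=\int_{-\infty}^{-y}J,\qquad M(y):=\int_y^\infty T .
$$

\begin{assumption}[Left tail of the kernel]\label{ass:J}
Either $\int_0^\infty T_-<\infty$, or $J$ is even.
\end{assumption}

\begin{assumption}[Almost increasing nonlinearity]\label{ass:f}
There is $K\ge1$ such that $f(a)\le Kf(b)$ whenever $0\le a\le b\le\frac34$.
\end{assumption}

The latter is a restriction near $0$ only. It holds if $f$ is comparable there to a nondecreasing function, and so covers all the nonlinearities mentioned above.

\begin{defi}[Travelling wave]
A travelling wave of speed $c\in\R$ is a solution $U(x-ct)$ of \eqref{eq} with $U$ nonincreasing, $U(-\infty)=1$ and $U(\infty)=0$. If $c=0$, the equation is understood almost everywhere.
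\end{defi}

The nonlinearity enters the results through the function $\phi$ defined by
$$
\phi=\tfrac12\ \text{ on }(-\infty,0],\qquad \phi'=-f(\phi)\ \text{ on }(0,\infty).
$$
It is Lipschitz, positive and nonincreasing, and $\phi(\infty)=0$.

\begin{theo}[Criterion for travelling waves]\label{th:tw}
Under Assumptions \ref{ass:J} and \ref{ass:f}, equation \eqref{eq} has a travelling wave if and only if
\begin{equation}\label{crit}
\sup_{\tau\ge0}\ \frac1{\phi(\tau)}\int_0^\infty T(cs)\,\phi(\tau-s)\,ds<\infty\quad\text{for some }c>0.\tag{$\star$}
\end{equation}
The speeds of the waves then form a half line $[c^*,\infty)$.
\end{theo}

If the growth rate per capita increases with the density, the criterion is a direct comparison of two decay rates.

\begin{cor}[Allee effects]\label{cor:allee}
Let $J$ satisfy Assumption \ref{ass:J}. Suppose that $f\asymp\tilde f$ on $(0,\frac12]$, with $\tilde f$ Lipschitz and $\tilde f(u)/u$ nondecreasing. Then travelling waves exist if and only if, for some $C>0$,
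\begin{equation}\label{simple}
M(C\tau)\le C\phi(\tau),\quad\forall\tau\ge0.
\end{equation}
In particular, they exist
\begin{itemize}
\item[(i)] for $f\asymp u^\beta$, $\beta>1$, if and only if $T(x)=O(x^{-\beta/(\beta-1)})$;
\item[(ii)] for $f\asymp u|\ln u|^{-a}$, $a\ge0$, if and only if $\int_0^\infty J(y)\exp(\eta y^{1/(1+a)})\,dy<\infty$ for some $\eta>0$;
\item[(iii)] for $f\asymp e^{-1/u}$, if and only if $M(x)=O(1/\ln x)$.
\end{itemize}
\end{cor}

Items (i) and (ii) contain the thresholds found for \eqref{eq} in \cite{AC} and \cite{BCZ}, without any pointwise bound on $J$. Item (iii) settles the Zel'dovich nonlinearity, for which a sufficient condition was given in \cite{AC}.

\begin{prop}[Neither assumption can be dropped]\label{prop:ex}
\leavevmode
\begin{itemize}
\item[(i)] There are $J$ satisfying Assumption \ref{ass:J} and a monostable $f\in C^1([0,1])$ for which \eqref{crit} holds and no travelling wave exists.
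\item[(ii)] For $f(u)=u^2(1-u)$, there is a kernel for which \eqref{crit} fails and travelling waves exist.
\end{itemize}
\end{prop}

The remaining results are about the Cauchy problem.

\begin{assumption}[Initial datum]\label{ass:u0}
The function $u_0:\R\to[0,1]$ is Borel, $\liminf_{x\to-\infty}u_0>0$, and $u_0=0$ on some half line $[a_0,\infty)$.
\end{assumption}

For $\lambda\in(0,1)$, $x_\lambda(t)$ denotes either $\inf\{x:u(t,x)\le\lambda\}$ or $\sup\{x:u(t,x)\ge\lambda\}$. All statements hold for both choices. To measure the failure of \eqref{crit}, we truncate it at time $t$:
\begin{equation}\label{defS}
Q(c,t):=\sup_{0\le\tau\le t}\frac1{\phi(\tau)}\int_0^tT(cs)\,\phi(\tau-s)\,ds,\qquad
S(t):=\min\{c\ge1:Q(c,t)\le1\}.
\end{equation}
The function $Q$ is nonincreasing in $c$ and nondecreasing in $t$. For $t<\infty$ it is continuous in $c$ and tends to $0$ as $c\to\infty$. Thus $S$ is finite and nondecreasing. A change of variable and the monotonicity of $\phi$ give
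\begin{equation}\label{scaling}
Q(nc,t/n)\le Q(c,t)/n\quad\text{for all real }n\ge1\text{ and }0<t\le\infty.
\end{equation}
Hence \eqref{crit} holds if and only if $Q(c,\infty)\le1$ for some $c\ge1$, that is, if and only if $S$ is bounded.

\begin{theo}[Acceleration and its rate]\label{th:rate}
Let Assumptions \ref{ass:J}, \ref{ass:f} and \ref{ass:u0} be satisfied, and let $\lambda\in(0,1)$.
\begin{itemize}
\item[(i)] If \eqref{crit} holds, then $\limsup_{t\to\infty}x_\lambda(t)/t<\infty$.
\item[(ii)] If \eqref{crit} fails, then $x_\lambda(t)/t\to\infty$. More precisely, with a constant $C$ depending only on $f$,
$$
\frac tC\,S\Big(\frac tC\Big)\le x_\lambda(t)\le Ct\,S(Ct)\quad\text{for all large }t.
$$
\end{itemize}
\end{theo}

In case (ii) we thus have $x_\lambda(t)\asymp tS(t)$ as soon as $S(2t)=O(S(t))$. When $S$ grows faster than every power, the dilation of time matters, and the estimates of \cite{BGHP}, \cite{FT}, \cite{BCZ} are finer for the families treated there. The theorem also detects very slow accelerations.

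\begin{cor}[Two logarithmic rates]\label{cor:log}
Let Assumptions \ref{ass:J} and \ref{ass:u0} be satisfied.
\begin{itemize}
\item[(i)] If $f\asymp u^\beta$ near $0$, $\beta>1$, and $T(x)\asymp x^{-\beta/(\beta-1)}(\ln x)^b$ at infinity, $b>0$, then $x_\lambda(t)\asymp t(\ln t)^{b(\beta-1)/\beta}$.
\item[(ii)] If $f\asymp e^{-1/u}$ near $0$ and $T(x)\asymp1/x$ at infinity, then $x_\lambda(t)\asymp t(\ln t)^2$.
\end{itemize}
\end{cor}

In the algebraic case we obtain an equivalent of $x_\lambda(t)$.

\begin{assumption}[Algebraic regime]\label{ass:alg}
For some $A,\sigma,r>0$ and $\beta>1$, we have $T(x)\sim Ax^{-\sigma}$ as $x\to\infty$ and $f(u)\sim ru^\beta$ as $u\to0$. With
$$
p:=\frac1{\beta-1},\qquad\gamma:=\frac{p+1}\sigma=\frac\beta{\sigma(\beta-1)},
$$
we have $\gamma>1$, and $T_-(x)=o(x^{-1/\gamma})$ as $x\to\infty$.
\end{assumption}

In the notation of the introduction $\sigma=\alpha-1$, and $\gamma>1$ is the whole range of acceleration. The condition on $T_-$ follows from Assumption \ref{ass:J}, since $1/\gamma<\min(1,\sigma)$.

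\begin{theo}[Exact position of the level sets]\label{th:exact}
Let Assumptions \ref{ass:u0} and \ref{ass:alg} be satisfied. Let $\Lambda^*$ be the supremum of the $\Lambda\ge0$ for which the solution of
\begin{equation}\label{ode}
Y'=Y^\beta+\Lambda(1-s^\gamma)^{-\sigma},\qquad Y(0)=0,
\end{equation}
exists on all of $[0,1)$. Then $0<\Lambda^*<\infty$ and, for every $\lambda\in(0,1)$,
$$
\lim_{t\to\infty}\frac{x_\lambda(t)}{t^\gamma}=\kappa:=\Big(\frac{Ar^p}{\Lambda^*}\Big)^{1/\sigma}.
$$
If $\sigma(\beta-1)=1$, then $\Lambda^*=(p+1)^p$, so that $x_\lambda(t)\sim\frac{\beta-1}\beta\,rA^{\beta-1}t^\beta$.
\end{theo}

The example in the abstract is $J(x)=\frac1{\pi(1+x^2)}$, with $A=\frac1\pi$, $\sigma=r=1$ and $\beta=2$. Equation \eqref{ode} has a simple meaning. A point ahead of a front located at $kt^\gamma$ receives immigrants at rate about $A(x-kt^\gamma)^{-\sigma}$, and the density there follows a rescaled form of \eqref{ode} with $\Lambda=Ar^pk^{-\sigma}$. If $k<\kappa$, this density becomes large before the front arrives.

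\medskip

Section \ref{s:tw} shows that \eqref{crit} is sufficient for waves. Section \ref{s:notw} shows that it is necessary, and proves Corollary \ref{cor:allee} and Proposition \ref{prop:ex}. The results on the Cauchy problem are proved in Section \ref{s:acc}.

\medskip

\noindent{\bf Conventions.} We write $J*h-h=D_+h+D_-h$, where
$$
D_\pm h(x):=\int_0^\infty J(\pm y)\big(h(x\mp y)-h(x)\big)\,dy.
$$
If $h$ is nonincreasing, then $D_-h\le0\le D_+h$. If moreover $h(x)=V(x/c)$ with $V$ bounded and Lipschitz, Fubini's theorem gives
\begin{equation}\label{Dplus}
D_+h(x)=\int_0^\infty T(cs)\,|V'(x/c-s)|\,ds.
\end{equation}
Solutions take values in $[0,1]$. We use the usual comparison principle for bounded sub- and supersolutions, both for \eqref{eq} and for the equation with $D_+u$ in place of $J*u-u$. For Lipschitz functions it suffices to check the differential inequalities almost everywhere, since their time integrated form then holds everywhere. The letter $C$ denotes positive constants whose value may vary.

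\section{Existence of travelling waves}\label{s:tw}

Since $T$ may be very irregular, we do not look for an explicit supersolution. We obtain one by solving a renewal equation. The principle that a bound on the first iterate controls the whole iteration is familiar from superlinear integral equations, see \cite{KV}. The case $t<\infty$ of the next lemma will serve in Section \ref{s:acc}.

\begin{lem}[An upper profile]\label{lem:V}
Let $B:=\max(16,4K,\|f\|_\infty)$. Suppose $c>0$, $0<t\le\infty$ and $Q(c,t)\le1$. There is a Lipschitz nonincreasing $V:\R\to(0,2]$ such that
\begin{equation}\label{V1}
V\ge1\ \text{ on }(-\infty,-1],\qquad V(\xi)\le\tfrac12\phi(\min(\xi,t))\ \text{ for }\xi\ge0,
\end{equation}
and, almost everywhere,
\begin{equation}\label{V2}
B|V'(\xi)|=\int_0^tT(cs)|V'(\xi-s)|\,ds+B\one_{(-1,0)}(\xi)+\frac B4f(\phi(\xi))\one_{(0,\infty)}(\xi).
\end{equation}
\end{lem}

\begin{proof}
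Let $\mathcal Kh(\xi):=\int_0^tT(cs)h(\xi-s)\,ds$. Taking $\tau=0$ in \eqref{defS} shows that the kernel of $\mathcal K$ has mass at most $1$. Together with $Q(c,t)\le1$, this gives $\mathcal K\phi\le\phi$ on $\{\xi\le t\}$. As $\mathcal Kh(\xi)$ involves only values of $h$ to the left of $\xi$, we get $\mathcal K^n\phi\le\phi$ on this set for all $n$. Define
$$
H(\xi):=\min(1,\max(-\xi,0)),\qquad V_0:=H+\tfrac14\phi,\qquad V:=\sum_{n\ge0}B^{-n}\mathcal K^nV_0.
$$
Then $V$ is Lipschitz and nonincreasing, $V_0\le V\le\frac98\cdot\frac{16}{15}$, and $BV=\mathcal KV+BV_0$. Differentiating this identity yields \eqref{V2}. Since $V_0\le3\phi$ on $\R$, we have $V\le(\frac14+\frac3{B-1})\phi\le\frac12\phi$ for $0\le\xi\le t$. For $\xi>t$ we use $V(\xi)\le V(t)$.
\end{proof}

To pass from a supersolution to a wave we use a result of Yagisita, valid for every probability kernel and every Lipschitz monostable $f$. It is \cite[Theorem 5 and Lemma 12]{Yag}, in the numbering of the arXiv version, after the reflection $x\to-x$.

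\begin{lem}[Yagisita]\label{lem:yag}
There is $c^*\in(-\infty,\infty]$ such that a travelling wave of speed $c\in\R$ exists if and only if $c\ge c^*$. Moreover $c^*\le c$ if, for some continuous, nonincreasing and nonconstant $\psi:\R\to[0,1]$, the solution starting from $\psi$ satisfies $u(1,x)\le\psi(x-c)$ on $\R$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:tw}, sufficiency]
Choose $c$ with $Q(c,\infty)\le1$, take $V$ from Lemma \ref{lem:V} with $t=\infty$, and put $\bar u(t,x):=V(\xi)$, $\xi:=x/c-Bt$. By \eqref{Dplus} and \eqref{V2},
$$
\partial_t\bar u-(J*\bar u-\bar u)\ge B\one_{(-1,0)}(\xi)+Kf(\phi(\xi))\one_{(0,\infty)}(\xi).
$$
The right side is at least $f(\bar u)$. Indeed $f(\bar u)=0$ if $\xi\le-1$, $f\le B$ everywhere, and $\bar u\le\phi(\xi)\le\frac12$ if $\xi>0$, so that Assumption \ref{ass:f} applies. Thus $\bar u$ is a supersolution. Lemma \ref{lem:yag} with $\psi=\min(1,\bar u(0,\cdot))$ gives $c^*\le Bc$.
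\end{proof}

\section{Non existence of travelling waves}\label{s:notw}

We show that solutions advance at a speed of order $S$ at least. The subsolution is built for right jumps alone, and the following lemma restores the left jumps at the cost of a drift. The averaging operator in its proof is the one given by the Pollaczek--Khinchine formula of ruin theory \cite{Fel}. The lemma uses neither Assumption \ref{ass:J} nor Assumption \ref{ass:f}. We put
$$
m(R):=\int_0^RT_-,\qquad 0<R\le\infty.
$$

\begin{lem}[Restoring the left jumps]\label{lem:left}
Let $\ep,\delta\in(0,1)$, $t_1>0$ and $R\in(0,\infty]$ satisfy $m(R)<\infty$ and $t_1T_-(R)\le\ep$. Let $g:[0,\delta]\to[0,\infty)$ be continuous, with
\begin{equation}\label{gf}
g(b)\le f(a)\quad\text{whenever }(1-\ep)^2b\le a\le\delta.
\end{equation}
Let $v:[0,t_1]\times\R\to[0,\delta]$ be Lipschitz, nonincreasing in $x$, and such that $\partial_tv\le D_+v+g(v)$. Then any solution of \eqref{eq} with $u(0,\cdot)\ge v(0,\cdot)$ satisfies
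$$
u(t_1,x)\ge(1-\ep)^2\,v\big(t_1,x+t_1m(R)/\ep\big),\quad\forall x\in\R.
$$
\end{lem}

\begin{proof}
Put $q:=T_-(R)$, $\nu:=m(R)/\ep$ and
$$
Ph(x):=\frac1\nu\int_0^R(T_-(y)-q)\,h(x+y)\,dy,\qquad\Pi:=(1-\ep)\sum_{n\ge0}P^n,
$$
with $P=0$ if $\nu=0$. The kernel of $P$ is nonnegative, of mass at most $\ep$. Hence $\Pi h(x)=\int h(x+y)\,\pi(dy)$, where $\pi$ is a positive measure on $[0,\infty)$ of mass at most $1$, and $\pi(\{0\})\ge1-\ep$. For $h\ge0$ bounded and Lipschitz, separating the jumps longer than $R$ gives $D_-h\ge\nu Ph'-qh$.

Define $\underline u(t,x):=e^{-qt}(\Pi v)(t,x+\nu t)$. We use $(I-P)\Pi=(1-\ep)I$, $\partial_xv\le0$, and the fact that $\Pi$ commutes with $D_+$. With the terms in $v$ evaluated at $(t,x+\nu t)$, we find
$$
\partial_t\underline u-D_-\underline u\le e^{-qt}\big(\Pi\partial_tv+\nu(1-\ep)\partial_xv\big)\le D_+\underline u+\Pi[g(v)].
$$
Since $e^{-qt}\ge1-\ep$, we have for all $y\ge0$
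$$
\delta\ge\underline u(t,x)\ge(1-\ep)^2v(t,x+\nu t)\ge(1-\ep)^2v(t,x+\nu t+y).
$$
By \eqref{gf}, $g(v(t,x+\nu t+y))\le f(\underline u(t,x))$, and so $\Pi[g(v)]\le f(\underline u)$. Thus $\underline u$ is a subsolution of \eqref{eq}. As $\underline u(0,\cdot)\le v(0,\cdot)$, the lemma follows by comparison.
\end{proof}

Let $\tau_1$ be given by $\phi(\tau_1)=\frac14$, and set $N:=\tau_1+2$.

\begin{lem}[A lower profile]\label{lem:W}
Suppose $t<\infty$ and $Q(c,t)>N$. There is a Lipschitz nonincreasing $W$, equal to $\frac12$ on $(-\infty,0]$ and to $0$ on $[2t,\infty)$, such that almost everywhere
\begin{equation}\label{W}
|W'(\xi)|\le\int_0^\infty T(cs)|W'(\xi-s)|\,ds+f(W(\xi)).
\end{equation}
\end{lem}

\begin{proof}
We first find $\tau\in[0,t]$ such that
\begin{equation}\label{tau}
\int_0^tT(cs)\big(\phi(\tau-s)-\phi(\tau)\big)\,ds\ge\phi(\tau).
\end{equation}
Let $k:=\int_0^tT(cs)\,ds\le t$. If $k\le N-1$, any $\tau$ for which the quotient in \eqref{defS} exceeds $N$ will do. If $k>N-1$, take $\tau=\tau_1$. The integral over $(\tau_1,t)$ is then at least $\frac14(k-\tau_1)\ge\frac14$.

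For $\xi\ge\tau$ put $h(\xi):=\int_0^\tau T(c(\xi-\eta))|\phi'(\eta)|\,d\eta$, and define
$$
W(\xi):=\phi(\xi)\ \text{ for }\xi\le\tau,\qquad W(\xi):=\Big(\phi(\tau)-\int_\tau^\xi h\Big)_+\ \text{ for }\xi>\tau.
$$
For $\xi<\tau$ we have $|W'|\le f(W)$. For $\xi>\tau$ we have $|W'|\le h$, and $h(\xi)$ is a part of the integral in \eqref{W}. So \eqref{W} holds. Finally,
$$
\int_\tau^{\tau+t}h\ge\int_0^\tau|\phi'(\eta)|\int_{\tau-\eta}^tT(cs)\,ds\,d\eta
=\int_0^tT(cs)\big(\phi(\tau-s)-\phi(\tau)\big)\,ds,
$$
and \eqref{tau} gives $W(\tau+t)=0$.
\end{proof}

For even kernels without a first moment, the drift in Lemma \ref{lem:left} need not be negligible. We make up for it with a second subsolution. It uses only values of $f$ away from $0$, as do those built for ignition reactions in \cite{BCL2}, \cite{ZZ}.

\begin{lem}[Even kernels with infinite first moment]\label{lem:even}
Let $J$ be even with $m(\infty)=\infty$. For all large $R$ there is a Lipschitz nonincreasing $w$, equal to $\frac12$ on $(-\infty,0]$ and to $0$ on $[R,\infty)$, such that $w(x-m(R)t)$ is a subsolution of \eqref{eq}.
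\end{lem}

\begin{proof}
Write $m=m(R)$, $f_0:=\min_{[1/8,1/2]}f$ and $\ell:=m/f_0$. Since $\ell\to\infty$ with $R$, we have for large $R$
$$
\int_0^\ell T\le\frac{f_0\ell}2=\frac m2,\qquad T(\ell)\le f_0,\qquad\int_\R J(y)\min(1,|y|/\ell)\,dy\le\frac{f_0}2.
$$
Let $w=\frac12$ on $(-\infty,0]$, let $w$ be affine on $[0,\ell]$, and let $w(x):=\big(\frac18-\frac1{4m}\int_\ell^xT\big)_+$ for $x\ge\ell$. The first inequality gives $\ell<R$ and $w(R)=0$. The second shows that $w$ is convex on $[0,\infty)$, and hence $\frac3{8\ell}$-Lipschitz.

For $x<\ell$ we have $m|w'|\le\frac38f_0$, $|J*w-w|\le\frac12f_0$ and $f(w)\ge f_0$. For $x>\ell$, the quantity $w(x-y)+w(x+y)-2w(x)$ is nonnegative if $0<y\le x$, and at least $\frac14$ if $y>x$. Therefore $J*w-w\ge\frac14T(x)\ge m|w'|$ there. In both cases $m|w'|\le J*w-w+f(w)$.
\end{proof}

\begin{prop}[Superlinear advance]\label{prop:low}
Let Assumptions \ref{ass:J} and \ref{ass:f} be satisfied, and suppose that \eqref{crit} fails. Let $u^\flat$ be the solution starting from $\frac34\one_{(-\infty,0]}$. There is $C$, depending only on $f$, such that for all large $t$
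$$
u^\flat(t,x)\ge\tfrac12,\quad\forall x\le\tfrac tC\,S\big(\tfrac tC\big).
$$
\end{prop}

\begin{proof}
Put $c:=S(t/N)/(2N)$, which tends to infinity with $t$. For large $t$ we have $1\le Nc<S(t/N)$, so $Q(Nc,t/N)>1$, and $Q(c,t)>N$ by \eqref{scaling}. With $W$ from Lemma \ref{lem:W}, define
$$
v(s,x):=\frac32W\Big(\frac xc+2t-\frac s{2K}\Big),\qquad g(b):=\frac1Kf\Big(\frac{2b}3\Big).
$$
Then $v(0,\cdot)\le u^\flat(0,\cdot)$, and $\partial_sv\le D_+v+g(v)$ by \eqref{Dplus} and \eqref{W}. Assumption \ref{ass:f} gives \eqref{gf} with $\delta=\frac34$ and $\ep=\frac16$, because $(\frac56)^2\ge\frac23$. At time $t_1:=6Kt$ we have $v=\frac34$ for $x\le ct$. By Lemma \ref{lem:left},
\begin{equation}\label{low1}
u^\flat(t_1,x)\ge\tfrac12\quad\text{for }x\le ct-6t_1m(R),\qquad\text{provided }6t_1T_-(R)\le1.
\end{equation}

\noindent{\bf First case:} $m(\infty)<\infty$. Take $R=\infty$. Since $c\to\infty$, we get $u^\flat(6Kt,x)\ge\frac12$ for $x\le ct/2$ and large $t$.

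\noindent{\bf Second case:} $J$ is even and $m(\infty)=\infty$. The ratio $m(R)/R$ is continuous and positive, and goes from $\frac12$ to $0$. For large $t$ we can therefore choose $R$ with $6t_1m(R)=R$, and $R\to\infty$ with $t$. As $T_-(R)\le m(R)/R$, \eqref{low1} applies. It gives $u^\flat(t_1,x)\ge w(x-ct+2R)$, with $w$ from Lemma \ref{lem:even}. In a further time $12t_1$ this subsolution advances by $2R$. Hence $u^\flat(78Kt,x)\ge\frac12$ for $x\le ct$.

In both cases the claim follows after a change of the time variable, since $S$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tw}, necessity]
A suitable translate of any travelling wave lies above $u^\flat$. If \eqref{crit} fails, then $S(t)\to\infty$, and this is incompatible with Proposition \ref{prop:low}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:allee}]
Assumption \ref{ass:f} holds since $\tilde f$ is nondecreasing. Observe that $s\mapsto\phi(\tau-s)$ is the solution of $y'=f(y)$ issued from $\phi(\tau)$ and stopped at $\frac12$, and that $\phi(\tau)$ ranges over $(0,\frac12]$. By comparison, replacing $f$ with a comparable function only changes the constants in \eqref{crit} and \eqref{simple}. We may thus suppose that $f=\tilde f$ on $(0,\frac12]$, so that $|\phi'|/\phi$ is nonincreasing on $(0,\infty)$.

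The part $s>\tau$ of the integral in \eqref{crit} equals $M(c\tau)/(2c)$, so \eqref{crit} implies \eqref{simple}. Conversely, assume \eqref{simple} with constant $c$, and let $\tau>0$. An integration by parts gives
\begin{align*}
3c\int_0^\infty T(3cs)\phi(\tau-s)\,ds&=M(0)\phi(\tau)+\int_0^\tau M(3cs)|\phi'(\tau-s)|\,ds\\
&\le M(0)\phi(\tau)+c\int_0^\tau\phi(3s)|\phi'(\tau-s)|\,ds.
\end{align*}
The part $s>\tau/3$ of the last integral is at most $\frac12\phi(\tau)$. Let $\rho$ be the value of $|\phi'|/\phi$ at $2\tau/3$. For $s\le\tau/3$, the monotonicity of this ratio gives
$$
|\phi'(\tau-s)|\le\rho e^{\rho s}\phi(\tau),\qquad\phi(3s)\le\phi(2s)\le\tfrac12e^{-2\rho s}.
$$
So this part is also at most $\frac12\phi(\tau)$, and \eqref{crit} holds.

In cases (i), (ii), (iii) we have respectively $\phi(\tau)\asymp\tau^{-1/(\beta-1)}$, $-\ln\phi(\tau)\asymp\tau^{1/(1+a)}$ and $\phi(\tau)\sim1/\ln\tau$ as $\tau\to\infty$. In (i) and (ii) one passes from $M$ to $T$ by the inequality $xT(2x)\le M(x)$.
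\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
(i) Let $T(y)=(1+y)^{-3/2}$ and $T_-=0$. For $k\ge2$ put $u_k:=2^{-k}$ and $I_k:=[u_k,u_k+\frac14u_k^{7/4}]$. Fix $\zeta\in C_c^\infty((0,1);[0,1])$, equal to $1$ on some interval, and define
$$
f(u):=u^2(1-u)\Big(1-\sum_{k\ge2}(1-\ep_k)\,\zeta\Big(\frac{u-u_k}{|I_k|}\Big)\Big),
$$
where $\ep_k\in(0,1)$ is so small that $\int_{I_k}du/f\ge u_k^{-2}$. Since $f'(u)=O(u^{1/4})$, $f$ is of class $C^1$. If $u_k/2<\phi(\tau)\le u_k$, then $\phi(\tau-s)\le2u_k$ for $s\le u_k^{-2}$. Hence
$$
\int_0^\infty T(s)\phi(\tau-s)\,ds\le2u_kM(0)+M(u_k^{-2})\le12\phi(\tau).
$$
The same bound is immediate when $\phi(\tau)>\frac14$, so \eqref{crit} holds.

Suppose that a wave exists. It solves $-cU'=D_+U+f(U)$, and
\begin{equation}\label{jump}
D_+U(x)\ge\big(U(x')-U(x)\big)T(x-x')\quad\text{for }x'<x.
\end{equation}
This forces $c>0$ and $|U'(x)|\ge x^{-3/2}/C$ for large $x$, whence $U(x)\ge x^{-1/2}/C$. Now let $U(x')=2u_k$ and $U(x'')=\max I_k$. On $(x',x'')$ we have $c|U'|\ge f(U)\ge u_k^2/2$, so $x''-x'\le C/u_k$. On $(x'',x''+1/u_k)$, \eqref{jump} then gives $|U'|\ge u_k^{5/2}/C$. Over this interval $U$ drops by at least $u_k^{3/2}/C$, which exceeds $|I_k|$ for large $k$. Thus $U$ falls from $2u_k$ to $u_k$ within a distance $C2^k$. Summing over $k$ gives $U(x)=O(1/x)$, a contradiction.

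(ii) Let $T(y)=\frac12(1+y)^{-3/2}$ and $T_-(y)=\frac12(1+y)^{-1/2}$. Then \eqref{simple} fails, and so does \eqref{crit}. Put $\psi(x):=\max(1,x)^{-3/4}$. As $x\to\infty$, we have $D_+\psi+f(\psi)=O(x^{-3/2})$ (split the integral at $y=x/2$), whereas
$$
D_-\psi(x)\le-\big(\psi(x)-\psi(2x)\big)T_-(x)\le-x^{-5/4}/C.
$$
So $J*\psi-\psi+f(\psi)\le0$ outside some interval $(1,x_1)$, on which $\psi'\le-1/C$. For large $c$, $\psi(x-ct)$ is therefore a supersolution, and Lemma \ref{lem:yag} provides waves.
\end{proof}

\section{Acceleration in the Cauchy problem}\label{s:acc}

As in \cite[Section 5.3]{AC}, a lower bound for one level carries over to the others.

\begin{lem}[Changing the level]\label{lem:lift}
For $\eta,\lambda\in(0,1)$ there are $t_0,x_0>0$ with the following property. If a solution of \eqref{eq} satisfies $u(t,\cdot)\ge\eta$ on $(-\infty,X]$, then $u(t+t_0,\cdot)>\lambda$ on $(-\infty,X-x_0]$. The same holds with $D_+u$ in place of $J*u-u$.
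\end{lem}

\begin{proof}
The solution starting from $\eta\one_{(-\infty,0]}$ is nonincreasing in $x$. By dominated convergence its limit at $x=-\infty$ solves $y'=f(y)$, $y(0)=\eta$, and so exceeds $\lambda$ at some time $t_0$. We conclude by comparison.
\end{proof}

\subsection{The rate for general kernels and nonlinearities}

\begin{proof}[Proof of Theorem \ref{th:rate}]
By Lemma \ref{lem:lift}, a translate of $u$ in time and space lies above $u^\flat$. The lower bound in (ii) follows from Proposition \ref{prop:low} and a second use of Lemma \ref{lem:lift}. The translations are absorbed, for large $t$, by doubling $C$.

We prove the upper bound whether or not \eqref{crit} holds, which also gives (i). Fix a large $t$, let $c:=S(t)$, and take $V$ from Lemma \ref{lem:V}. For $0\le s\le t/(4B)$ define
$$
\psi(s):=\phi\Big(\frac t2-Bs\Big),\qquad\bar u(s,x):=V(\xi)+\frac14\psi(s)+2sT(ct),\qquad\xi:=\frac xc-Bs.
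$$
Taking $\tau=t/2$ in \eqref{defS} and keeping the integral over $(t/2,t)$, we get
\begin{equation}\label{Qlow}
Q(c,t)\ge\frac{t\,T(ct)}{4\phi(t/2)}.
\end{equation}
As $Q(c,t)\le1$, this gives $2sT(ct)\le\frac2B\phi(t/2)\le\frac14\psi(s)$. By \eqref{V1} and $\phi(t)\le\psi(s)$,
\begin{equation}\label{ubar}
\bar u(s,x)\le\max(\phi(\xi),\psi(s))\quad\text{when }\xi\ge0.
\end{equation}
The total variation of $V$ is at most $2$, so the part of the integral in \eqref{Dplus} beyond $t$ is at most $2T(ct)$. From \eqref{V2} and $\psi'=Bf(\psi)$ we deduce
$$
\partial_s\bar u-(J*\bar u-\bar u)\ge B\one_{(-1,0)}(\xi)+Kf(\phi(\xi))\one_{(0,\infty)}(\xi)+Kf(\psi(s))\ge f(\bar u).
$$
The last step uses \eqref{ubar} and Assumption \ref{ass:f} for $\xi>0$, $f\le B$ for $-1<\xi<0$, and $\bar u\ge1$ for $\xi\le-1$.

Since $\bar u(0,x)\ge1$ for $x\le-c$, we have $u(s,x)\le\bar u(s,x-a_0-c)$. By \eqref{ubar}, $u(t/(4B),x)\le\phi(t/4)$ for $x\ge a_0+c+ct/2$. For large $t$ we have $\phi(t/4)<\lambda$, and so $x_\lambda(t/(4B))\le tS(t)$.
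\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $c\ge1$ and let $t$ be large.

(i) Here $\phi(\tau)\asymp(1+\tau)^{-p}$ for $\tau\ge0$, with $p=\frac1{\beta-1}$. Put $\theta:=c^{-p-1}(\ln(ct))^b$, so that $T(cs)\le C\theta s^{-p-1}$ for $1\le s\le t$. Splitting the integral in \eqref{defS} at $s=1+\tau/2$ gives $Q(c,t)\le C(c^{-1}+\theta)$. Inequality \eqref{Qlow}, which holds for every $c$, gives $Q(c,t)\ge\theta/C$. Hence $S(t)\asymp(\ln t)^{b/(p+1)}$.

(ii) We have $Q(c,t)\le\phi(t)^{-1}\int_0^tT(cs)\,ds\le Cc^{-1}\ln t\,\ln(ct)$. The choice $\tau=\sqrt t$ gives $Q(c,t)\ge(\ln t)^2/(Cc)$. Hence $S(t)\asymp(\ln t)^2$.
\end{proof}

\subsection{The critical parameter}

The rest of the paper is the proof of Theorem \ref{th:exact}. Note that $p\beta=p+1=\gamma\sigma$. We write
$$
\Sigma(s):=(1-s^\gamma)^{-\sigma},\qquad Z(s):=\Big(\frac p{1-s}\Big)^p.
$$
Then $Z'=Z^\beta$, and $1\le\Sigma\le(1-s)^{-p-1}$ because $\gamma>1$. Any solution of \eqref{ode} defined on $[0,1)$ satisfies
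\begin{equation}\label{YZ}
Y\le Z,
\end{equation}
since otherwise the inequality $Y'\ge Y^\beta$ makes it blow up before $s=1$.

For small $\Lambda$, $Z/2$ is a supersolution of \eqref{ode}, so $\Lambda^*>0$. If $\int_0^\infty dy/(y^\beta+\Lambda)<1$, the solution blows up before $s=1$, so $\Lambda^*<\infty$. By comparison, the solution exists on $[0,1)$ for every $\Lambda<\Lambda^*$.

Suppose that $\sigma=p$, so that $\gamma=\beta$. Differentiation shows that
$$
Y(s)=(p+1)^p\,s\,(1-s^\beta)^{-p}
$$
solves \eqref{ode} with $\Lambda=(p+1)^p$. Assume that the solution $\tilde Y$ for some larger $\Lambda$ exists on $[0,1)$. Then $d:=\tilde Y-Y>0$ on $(0,1)$, and by convexity
$$
d'\ge\beta Y^{\beta-1}d=(p+1)\frac{\beta s^{\beta-1}}{1-s^\beta}\,d.
$$
Thus $d\ge(1-s^\beta)^{-p-1}/C$ on $[\frac12,1)$, which contradicts \eqref{YZ}. Hence $\Lambda^*=(p+1)^p$.

\subsection{Upper bound with the exact constant}

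Fix $k>\kappa$. We show that $\limsup_{t\to\infty}x_\lambda(t)/t^\gamma\le k$.

\medskip
\noindent{\bf Step one: a self-similar function.} We have $\Lambda:=Ar^pk^{-\sigma}<\Lambda^*$. Choose $\Lambda_1<\Lambda^*$ and $\theta\in(0,1)$ with $\theta^2\Lambda_1>\Lambda$. Let $Y_1$ solve \eqref{ode} with parameter $\Lambda_1$, and put $Y:=\theta(\theta Y_1+(1-\theta)Z)$. By convexity, there is $\ep>0$ such that
$$
Y'\ge\theta^{1-\beta}Y^\beta+\theta^2\Lambda_1\Sigma\ge(1+3\ep)(Y^\beta+\Lambda\Sigma).
$$
By \eqref{YZ}, we also have $Y\asymp(1-s)^{-p}$ and $0<Y'\le C(1-s)^{-p-1}$ on $[0,1)$. For $t\ge1$ and $x>kt^\gamma$ define
$$
\tau:=(x/k)^{1/\gamma},\qquad z:=x-kt^\gamma,\qquad w(t,x):=(r\tau)^{-p}\,Y(t/\tau).
$$
Multiplying the inequality for $Y'$ by $r^{-p}\tau^{-p-1}$ gives
\begin{equation}\label{wt}
\partial_tw\ge(1+3\ep)(rw^\beta+Az^{-\sigma}).
\end{equation}
The bounds on $Y$ and $Y'$ give $w\asymp(\tau-t)^{-p}$, and show that $\partial_tw$ and $-\partial_\tau w$ are positive and at most $C(\tau-t)^{-p-1}$. As $\tau$ is concave in $x$, we have $d\tau/dx\le(\tau-t)/z$. Therefore
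\begin{equation}\label{wx}
0<-\partial_xw\le C_1w/z.
\end{equation}

\noindent{\bf Step two: the supersolution.} Choose $\delta\in(0,1)$ such that $f(u)\le(1+\ep)ru^\beta$ on $[0,\delta]$, and let $L:=\|f\|_\infty/(r\delta^\beta)$. Define
$$
\bar u:=\min\big(1,\,w+L(w-\delta)_+\big)\ \text{ if }z>0,\qquad\bar u:=1\ \text{ if }z\le0.
$$
Where $\bar u<1$ we have $w<1$, hence $\tau-t\ge1/C$, and
\begin{equation}\label{zlarge}
z=k(\tau^\gamma-t^\gamma)\ge t^{\gamma-1}/C.
\end{equation}
In particular $\bar u$ is Lipschitz. It is nonincreasing in $x$, and it satisfies the supersolution inequality almost everywhere on $\{\bar u=1\}$.

Consider a point where $\bar u<1$ and $w\ne\delta$. If $w<\delta$, then $\bar u=w$. If $w>\delta$, then $\partial_t\bar u=(1+L)\partial_tw\ge\partial_tw+\|f\|_\infty$. In both cases \eqref{wt} yields
\begin{equation}\label{gain}
\partial_t\bar u-f(\bar u)\ge2\ep rw^\beta+(1+3\ep)Az^{-\sigma}.
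\end{equation}
Let $\rho\in(0,1)$ be given by $\rho^{-\sigma}=1+\ep$. For $0\le y\le\rho z$, integrating \eqref{wx} gives
$$
w(t,x-y)\le(1-y/z)^{-C_1}w(t,x)\le(1+Cy/z)\,w(t,x).
$$
Using $\int_0^zyJ(y)\,dy\le\int_0^zT$, and then Young's inequality with exponents $\beta$ and $p+1$, we obtain
$$
J*\bar u-\bar u\le D_+\bar u\le T(\rho z)+\frac{Cw}z\int_0^zT\le T(\rho z)+\ep rw^\beta+C\Big(\frac1z\int_0^zT\Big)^{p+1}.
$$
As $z\to\infty$, we have $\frac1z\int_0^zT=O(z^{-\min(1,\sigma)}\ln z)$. Since $(p+1)\min(1,\sigma)>\sigma$, the last term is $o(z^{-\sigma})$. Also $T(\rho z)\sim(1+\ep)Az^{-\sigma}$. In view of \eqref{zlarge} and \eqref{gain}, $\bar u$ is a supersolution for $t\ge t_0$, if $t_0$ is large.

We take also $kt_0^\gamma\ge a_0$. Then $u(t,x)\le\bar u(t+t_0,x)\le C(\tau-t-t_0)^{-p}$ whenever $\tau>t+t_0$. Hence $x_\lambda(t)\le k(t+C_\lambda)^\gamma$, as required.

\subsection{Lower bound with the exact constant}

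\noindent{\bf Step one: right jumps only.} Let $F$ be Lipschitz and monostable, with $F(u)\sim r_1u^\beta$ as $u\to0$. Let $v$ solve
$$
\partial_tv=D_+v+F(v),\qquad v(0,x)=\min(1,\max(-x,0)).
$$
This solution is Lipschitz on bounded time intervals and nonincreasing in $x$. By the equation it is nondecreasing in $t$. Put $y_\lambda(t):=\sup\{x:v(t,x)\ge\lambda\}\ge-1$. By Lemma \ref{lem:lift},
$$
\ell:=\liminf_{t\to\infty}y_\lambda(t)/t^\gamma\in[0,\infty]
$$
does not depend on $\lambda\in(0,1)$. We claim that $\ell\ge\kappa_1:=(Ar_1^p/\Lambda^*)^{1/\sigma}$.

Suppose instead that $\ell<k<\kappa_1$. Then $\Lambda:=Ar_1^pk^{-\sigma}>\Lambda^*$. Choose $\theta\in(0,1)$ with $\theta^3\Lambda>\Lambda^*$. The solution of \eqref{ode} with parameter $\theta^3\Lambda$ blows up at some $s_1<1$. Put $\eta:=\frac12(k-\ell)(1-s_1^\gamma)$.

The definition of $\ell$, used with the levels $1/n$, provides times $t_n\to\infty$ such that $y_{1/n}(t_n)<x_n:=(\ell+\eta)t_n^\gamma$. By monotonicity in time,
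\begin{equation}\label{small}
v(t,x_n)<1/n,\quad\forall t\le t_n.
\end{equation}
Used with the level $\theta$, it gives $y_\theta(t)\ge(\ell-\frac\eta2)t^\gamma-C$ for all $t\ge0$. So for large $n$ and all $s\in[0,s_1]$,
$$
x_n-y_\theta(st_n)\le\big(\ell(1-s^\gamma)+2\eta\big)t_n^\gamma\le k(1-s^\gamma)t_n^\gamma.
$$
Keeping only the jumps longer than this distance, we get
\begin{equation}\label{source}
D_+v(st_n,x_n)\ge\Big(\theta-\frac1n\Big)T\big(k(1-s^\gamma)t_n^\gamma\big)=(\theta+o(1))\,Ak^{-\sigma}t_n^{-p-1}\Sigma(s),
\end{equation}
uniformly on $[0,s_1]$. Define $Y_n(s):=\theta(r_1t_n)^pv(st_n,x_n)$. By \eqref{small} and \eqref{source}, for large $n$,
$$
Y_n'\ge(1-o(1))\big(\theta^{1-\beta}Y_n^\beta+\theta^2\Lambda\Sigma\big)\ge Y_n^\beta+\theta^3\Lambda\Sigma\quad\text{on }[0,s_1].
$$
Thus $Y_n$ lies above a function which blows up at $s_1$. But $Y_n$ is bounded, and this contradiction proves the claim.

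\medskip
\noindent{\bf Step two: the full equation.} Fix $\ep\in(0,1)$, put $\delta:=1-\ep$, and define
$$
g(b):=\Big(1-\frac b\delta\Big)\min_{[\delta^2b,\,\delta]}f\quad(0\le b\le\delta),\qquad F(a):=\frac{g(\delta a)}\delta\quad(0\le a\le1).
$$
Then $g$ satisfies \eqref{gf}. The function $F$ is Lipschitz and monostable, and $F(a)\sim r_1a^\beta$ with $r_1=r\delta^{3\beta-1}$. With $v$ as in Step one, we have $\partial_t(\delta v)=D_+(\delta v)+g(\delta v)$.

By Lemma \ref{lem:lift} we may assume, after a translation in time and space, that $u(0,\cdot)\ge\delta v(0,\cdot)$. Since $T_-(x)=o(x^{-1/\gamma})$ and $\gamma>1$,
$$
t\,T_-(t^\gamma)\to0,\qquad t\,m(t^\gamma)=o(t^\gamma)\qquad\text{as }t\to\infty.
$$
For large $t$, Lemma \ref{lem:left} therefore applies to $\delta v$ with $t_1=t$ and $R=t^\gamma$. It gives $u(t,x)\ge\delta^3v(t,x+o(t^\gamma))$. By Step one,
$$
u(t,x)\ge\delta^3/2\quad\text{for }x\le(\kappa_1-o(1))t^\gamma.
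$$
Lemma \ref{lem:lift} now yields $\liminf_{t\to\infty}x_\lambda(t)/t^\gamma\ge\kappa_1$ for every $\lambda\in(0,1)$. Finally $\kappa_1\to\kappa$ as $\ep\to0$, which completes the proof of Theorem \ref{th:exact}. \qed

\begin{thebibliography}{99}

\bibitem{AC} M.~Alfaro and J.~Coville, \emph{Propagation phenomena in monostable integro-differential equations: acceleration or not?}, J. Differential Equations 263 (2017); arXiv:1610.05908.

\bibitem{BCL2} E.~Bouin, J.~Coville and G.~Legendre, \emph{Acceleration in integro-differential combustion equations}, arXiv:2105.09946.

\bibitem{BCL} E.~Bouin, J.~Coville and G.~Legendre, \emph{Sharp exponent of acceleration in general non-local equations with a weak Allee effect}, Ann. Fac. Sci. Toulouse Math. 34 (2025), 1475--1540.

\bibitem{BCZ} E.~Bouin, J.~Coville and X.~Zhang, \emph{Acceleration or finite speed propagation in integro-differential equations with logarithmic Allee effect}, arXiv:2412.06505.

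\bibitem{BGHP} E.~Bouin, J.~Garnier, C.~Henderson and F.~Patout, \emph{Thin front limit of an integro-differential Fisher-KPP equation with fat-tailed kernels}, SIAM J. Math. Anal. 50 (2018).

\bibitem{CDM} J.~Coville, J.~D\'avila and S.~Mart\'{\i}nez, \emph{Nonlocal anisotropic dispersal with monostable nonlinearity}, J. Differential Equations 244 (2008).

\bibitem{DN} Y.~Du and W.~Ni, \emph{Exact rate of accelerated propagation in the Fisher-KPP equation with nonlocal diffusion and free boundaries}, Math. Ann. (2024).

\bibitem{Fel} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{FT} D.~Finkelshtein and P.~Tkachov, \emph{Accelerated nonlocal nonsymmetric dispersion for monostable equations on the real line}, Appl. Anal. 98 (2019).

\bibitem{Gar} J.~Garnier, \emph{Accelerating solutions in integro-differential equations}, SIAM J. Math. Anal. 43 (2011).

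\bibitem{GH} C.~Gui and T.~Huan, \emph{Traveling wave solutions to some reaction diffusion equations with fractional Laplacians}, Calc. Var. Partial Differential Equations 54 (2015).

\bibitem{Hu} Y.~Hu, \emph{Nonlocal Fisher--KPP propagation with heavy tails}, arXiv:2610.30986.

\bibitem{KV} N.~J. Kalton and I.~E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem{Yag} H.~Yagisita, \emph{Existence and nonexistence of traveling waves for a nonlocal monostable equation}, Publ. Res. Inst. Math. Sci. 45 (2009); arXiv:0810.3317.

\bibitem{ZZ} Y.~P. Zhang and A.~Zlato\v s, \emph{Optimal estimates on the propagation of reactions with fractional diffusion}, Arch. Ration. Mech. Anal. 247 (2023); arXiv:2105.12800.

\end{thebibliography}

\end{document}
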